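\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pizu}{$\Pi^0_1$\xspace}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\pizu sets and block gluing tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d\geq 6$ and every nonempty \pizu set $P$ there is a
block gluing shift of finite type on $\ZZ^d$ that is Medvedev equivalent to $P$.
In particular, local rules can exclude all recursive configurations while
allowing any two half-spaces to be glued along a single layer of cells. As a
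consequence, in these dimensions the sets of Turing degrees of nontrivial block
gluing shifts of finite type are exactly those of arbitrary shifts of finite
type with the PA degrees added.
\end{abstract}

\maketitle

\section*{Introduction}

Berger \cite{Berger} showed that no algorithm decides whether a finite set of
Wang tiles can tile the plane. Hanf \cite{Hanf} and Myers \cite{Myers} then found
tilesets that tile the plane, but only in non-recursive ways.

The solutions of a finite set of local rules form a shift of finite type (SFT),
and every SFT is a \pizu set. A line of work asks which \pizu sets can be imitated
in this way. Simpson \cite{Simpson} realized every Medvedev degree of a nonempty
\pizu set by a planar SFT; see \cite{CGPV} for a recent proof and \cite{BCV} for
other groups. Jeandel/Vanier \cite{JV11} realized the exact set of Turing degrees
of any \pizu set with a recursive point. They later showed that the degrees of a
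nonempty SFT with no recursive point contain a cone \cite{JV13}.

These constructions rest on an infinite rigid skeleton, through which a finite
pattern constrains the tiling arbitrarily far away. This suggests a question:
\emph{can tilings be non-recursive without such long-range constraints?} A
standard way to exclude them is \emph{block gluing}, introduced by
Boyle/Pavlov/Schraudner \cite{BPS}: any two rectangular patterns can be placed in
one configuration, at any positions separated by a fixed gap. Two known results
point to a negative answer. In the plane, a nonempty block gluing SFT has periodic
points \cite{BPS}. In any dimension, if patterns of arbitrary shape can be glued,
then the language is decidable, by Hochman/Meyerovitch \cite{HM}. In both cases
there is a recursive point. In the other direction, Gangloff/Sablik \cite{GS}
built aperiodic planar SFTs whose gap grows linearly with the patterns,
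Pavlov/Schraudner \cite{PS} realized a large class of computable entropies by block
gluing SFTs in dimension $d\geq3$, and Hochman \cite{Hoc25} built a strongly
irreducible subshift with no periodic point, which is not of finite type.

We show that the answer is positive in dimension $d\geq6$, and that block gluing
then places no restriction on Medvedev degrees. More precisely
(theorem~\ref{thm:main}), for every SFT $Y$ and every nonempty \pizu set $P$ there
is an SFT $X\supseteq Y$, block gluing with gap $1$, such that $X\setminus Y$ is
Medvedev equivalent to $P$. Taking $Y$ empty gives the theorems of Myers and
Simpson under block gluing. Letting $Y$ vary shows that block gluing has exactly
one effect on sets of Turing degrees: it adds the PA degrees
(theorem~\ref{thm:spectra}). Our method does not reach dimensions $3$, $4$ and $5$.

The construction cuts space into walls, any of which may be finite. A finite wall
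can only check that its data looks correct for a while, and this alone does not
prevent recursive configurations. We therefore make each wall hold a \emph{set} of
prefixes of members of $P$, and hand this set on to the walls on which it ends.
The main difficulty is to do so without losing any precision. Cutting rigid
structures along wires to obtain block gluing goes back to \cite{BPS,PS}. Running
finite computations of different sizes in different planes is an idea of Hochman
\cite{Hoc09}.

Section~\ref{S:prelim} fixes definitions and states the two results that we use as
black boxes. Section~\ref{S:code} explains how a box, finite or not, holds a set
of prefixes. Section~\ref{S:tileset} builds the tileset, and section~\ref{S:main}
proves the theorems.

\section{Preliminaries}\label{S:prelim}

\subsection{\pizu sets and degrees}
A set $P\subseteq\{0,1\}^\NN$ is \pizu if it is the set of infinite paths of a
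recursive prefix-closed set of words $T$. For $S\subseteq\{0,1\}^\NN$, we write
$S|n$ for the set of prefixes of length $n$ of members of $S$. Configurations over
a finite alphabet are identified with binary sequences by a recursive coding.

Two sets are \emph{Medvedev equivalent} if one oracle machine turns every member
of the first into a member of the second, and another does the converse. We write
$\Sp(S)$ for the set of Turing degrees of the members of $S$, and $\Sp(S)^\uparrow$
for the set of degrees that compute a member of $S$. A degree is \emph{PA} if it
computes a member of every nonempty \pizu set, and $\PA$ is the set of these
degrees. The completions of Peano arithmetic form a \pizu set $P$ with
$\Sp(P)^\uparrow=\PA$.

\subsection{Tilings and SFTs}
Let $e_1,\dots,e_d$ be the standard basis of $\ZZ^d$. A \emph{box} is a product of
nonempty intervals of $\ZZ$, finite or not. Its \emph{side} in direction $j$ is the
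number of points of the $j$th interval. An SFT is given by a finite alphabet and
finitely many forbidden patterns, which we always take to be supported on finite
boxes. A pattern on a box is \emph{admissible} if it contains no translate of a
forbidden pattern. It need not extend to a point of the SFT.

An SFT $X$ is \emph{block gluing with gap $g$} if for all $x,y\in X$ and all finite
boxes $Q,Q'$ at $\ell^\infty$ distance greater than $g$, some point of $X$ agrees
with $x$ on $Q$ and with $y$ on $Q'$. Recoding an SFT by Wang cubes preserves
degrees and block gluing, up to a change of gap.

A subshift is \emph{effective} if it is defined by a recursively enumerable set of
forbidden words.

\begin{theorem}[Aubrun/Sablik \cite{AS}, Durand/Romashchenko/Shen \cite{DRS}]
\label{thm:sim}
For every effective subshift $\Omega\subseteq A^\ZZ$ there are an SFT
$Z\subseteq B^{\ZZ^2}$ and a map $\pi:B\to A$ such that $\pi(Z)$ is the set of all
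configurations $(x,y)\mapsto F(x+y)$ with $F\in\Omega$.
\end{theorem}

The theorem is usually stated with $F(x)$ in place of $F(x+y)$. The two forms
differ by an automorphism of $\ZZ^2$.

\begin{theorem}[Robinson \cite{Robinson}]\label{thm:rob}
There is a Wang tileset that tiles the plane, with some tiles called
\emph{crosses}, such that for every $t$, every tiling has a row containing two
crosses at distance greater than $t$ with no cross between them.
\end{theorem}

Indeed, every Robinson tiling contains supertiles of every order. In the supertile
on $[1,2^n-1]^2$, the crosses are the cells whose two coordinates have the same
$2$-adic valuation.

\section{\pizu sets and coded boxes}\label{S:code}

From now on $d\geq6$, and $P$ is a nonempty \pizu set, given by a recursive tree
$T$. We start with a standard Toeplitz coding.

Let $A=\{1,2\}\times\{0,1\}$. For $b\in\{0,1\}^\NN$, define $F_b\in A^\ZZ$ by
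$F_b(0)=(1,0)$ and
\[
F_b(3^vm)=(m\bmod 3,\ b_v)\qquad\text{when $3$ does not divide $m$.}
\]
Let $\mathcal L$ be the set of finite words that occur in some $F_b$.

If $3^v\geq\ell$, an interval of length $\ell$ contains at most one multiple of
$3^v$. The letters at its other positions depend only on $b_0,\dots,b_{v-1}$ and on
the position modulo $3^v$. So a word of length $\ell$ that occurs in $F_b$ also
occurs within $[1,3^{v+1}]$ in some $F_{b'}$, where $b'$ differs from $b$ at most at
index $v$. In particular $\mathcal L$ is recursive.

A word of length at least $3^{k+1}$ that occurs in $F_b$ determines
$b_0,\dots,b_{k-1}$. By the last paragraph we may assume that it occurs at positive
positions. The multiples of $3$ then form the only residue class on which the first
component is not constant. The other classes give $b_0$, and we continue by
induction on the subword at the multiples of $3$.

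We use the bits $b_v$ as the characteristic function of a set of binary words,
listed by length and then lexicographically. The words of length at most $n$
correspond to the first $2^{n+1}-1$ bits, which can be read from any word of
$\mathcal L$ of length at least $r_n=3^{2^{n+1}}$. Call $u\in\mathcal L$
\emph{$n$-good} if $|u|\geq r_n$ and these bits describe a nonempty prefix-closed
subset of $T$ in which every word shorter than $n$ has a proper extension. We then
write $D_n(u)$ for the nonempty set of words of length $n$ in this subset.

Let $\Omega$ be the set of sequences whose subwords all belong to $\mathcal L$, and
whose subwords of length at least $r_n$ are $n$-good for every $n$. This subshift is
effective. For a nonempty set $S\subseteq P$, let $F^S=F_b$, where $b$ describes the
prefixes of members of $S$. Then $F^S\in\Omega$, and its long subwords $u$ satisfy
$D_n(u)=S|n$. Fix $Z$, $B$ and $\pi$ for $\Omega$, as in theorem~\ref{thm:sim}.

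Put $\sigma(p)=p_1+\dots+p_d$. A \emph{coded box} is a box $M\subseteq\ZZ^d$ whose
cells carry a \emph{letter} of $A$ and, for each pair $j<l$, a symbol of $B$ that
$\pi$ maps to this letter, subject to two conditions:
\begin{itemize}
\item if a unit square $\{p,\,p+e_j,\,p+e_l,\,p+e_j+e_l\}$ lies in $M$, then
$p+e_j$ and $p+e_l$ have the same letter;
\item on each slice of $M$ parallel to $e_j$ and $e_l$, the $(j,l)$-symbols form an
admissible pattern of $Z$.
\end{itemize}
Two cells of a box with the same value of $\sigma$ are joined inside the box by
steps $e_j-e_l$. So the letter at $p$ is $F_M(\sigma(p))$, for a word $F_M$ indexed
by the interval $\sigma(M)$. Conversely, for $F\in\Omega$, every box can be coded with
the letters $F(\sigma(p))$.

\begin{lemma}\label{lem:code}
There is an increasing recursive sequence $m_n\geq r_n$ with the following property.
Call a box \emph{$n$-wide} if two of its sides exceed $m_n$. Every $n$-wide coded box
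$M$ has a set $D_n(M)$ such that the word $F_M[s,s+r_n]$ is $n$-good and
\[
D_n\bigl(F_M[s,s+r_n]\bigr)=D_n(M)
\qquad\text{whenever }[s-m_n,s+m_n]\subseteq\sigma(M).
\]
The set $D_n(M)$ does not change when $M$ is restricted to an $n$-wide sub-box. If $M$
is $(n+1)$-wide, then $D_n(M)$ is the set of prefixes of length $n$ of the words of
$D_{n+1}(M)$.
\end{lemma}

\begin{proof}
For all large even $m$ the following holds: if an admissible pattern of $Z$ on
$[0,m]^2$ is mapped by $\pi$ to $(x,y)\mapsto u(x+y)$, then $u[m,m+r_n]$ is $n$-good.
Otherwise we could center counterexamples at the origin and take a limit, obtaining a
point of $Z$ that projects to a sequence outside $\Omega$. The property is decidable
for each $m$, so we find $m_n$ by search.

Let $M$ be $n$-wide, and consider the squares of side $m_n+1$ in $M$ that are parallel
to two fixed long sides. The values of $\sigma$ at their centers are exactly the
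integers $s$ with $[s-m_n,s+m_n]\subseteq\sigma(M)$. These form a nonempty interval,
and for each of them $F_M[s,s+r_n]$ is $n$-good. Two consecutive such words share a
subword of length $r_n$, so they give the same set $D_n$. The last two assertions
follow by reading the sets at a common value of $s$.
\end{proof}

Note that $D_n(M)\subseteq T$, but a finite coded box may well hold words that are not
prefixes of any member of $P$.

\section{The tileset}\label{S:tileset}

Fix an SFT $Y$ on $\ZZ^d$, possibly empty. We build the SFT $X$ in three steps: a
skeleton of walls, a device that runs finite computations, and the rules that
combine them.

\subsection{Walls}
Every cell has a \emph{type} in $\{0,1,\dots,d\}$, subject to the following rule.

\medskip\noindent\textbf{Rule 1.}
If $p$ has type $i\geq1$ and $j\neq i$, then each of $p+e_j$ and $p-e_j$ has type $i$
or $j$.\medskip

We use the following terms.
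\begin{itemize}
\item A \emph{wall} of type $i\geq1$ is a maximal set of cells of type $i$ connected by
steps $\pm e_j$ with $j\neq i$. It lies in a hyperplane orthogonal to $e_i$.
\item For $j\neq i$ and $\eps=\pm1$, the \emph{facet} of such a wall $M$ in direction
$\eps e_j$ is the set $\Phi=\{p\in M: p+\eps e_j\notin M\}$, when it is nonempty.
\item $M$ \emph{leans} on a wall $M'$ through $\Phi$ if $\Phi+\eps e_j\subseteq M'$.
\item For $K\subseteq\{1,\dots,d\}$, a \emph{$K$-path} is a finite sequence of walls,
each leaning on the next through a facet in a direction $\pm e_j$ with $j\notin K$.
\end{itemize}

\begin{lemma}\label{lem:box}
Every wall is a box. Through each facet in direction $\pm e_j$ it leans on a wall of
type $j$. Along a $K$-path, the projections of the walls on each axis of $K$ can only
grow.
\end{lemma}

\begin{proof}
Suppose that $p$, $p+u$ and $p+v$ lie in a wall of type $i$, where $u=\pm e_j$,
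$v=\pm e_l$ and $j\neq l$. By rule~1 the type of $p+u+v$ lies in
$\{i,j\}\cap\{i,l\}$, so this cell is in the wall too. Thus, in a path inside the wall,
two consecutive orthogonal steps can be exchanged. Two consecutive opposite steps can
be cancelled. Any two cells of the wall are therefore joined inside it by a monotone
path, and then by all monotone paths. So the wall contains the box spanned by any two
of its cells, and is itself a box.

A facet $\Phi$ in direction $\eps e_j$ has the same projection as the wall on every axis
other than $j$. By rule~1, the cells of $\Phi+\eps e_j$ have type $j$. They are
connected by steps orthogonal to $e_j$, so they lie in one wall. The last assertion
follows.
\end{proof}

A single step may lead to a wall that is no larger, and walls may lean on each other
in a cycle. Three free directions are nevertheless enough to force growth.

\begin{lemma}\label{lem:grow}
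Let $K$ be a set of three directions and let $L\in\NN$. From every wall there is a
$K$-path to a wall that has a side at least $L$ in a direction outside $K$.
\end{lemma}

\begin{proof}
Since $d\geq6$, there are three directions $a,b,c$ outside $K$. Suppose that all walls
reachable by $K$-paths from the given one have sides less than $L$ in these directions.
Each of them then has a facet in each of the directions $e_a,e_b,e_c$ other than its
own type. In particular some reachable wall has type $a$ or $b$. Among such walls,
choose $M_0$ with the largest side in direction $c$.

Let $M_{k+1}$ be the wall on which $M_k$ leans in direction $e_b$ if $M_k$ has type $a$,
and in direction $e_a$ if $M_k$ has type $b$. The types alternate between $a$ and $b$.
By lemma~\ref{lem:box} and the choice of $M_0$, all the $M_k$ have the same projection
on the axis $c$. Let $C_k$ be the wall on which $M_k$ leans in direction $e_c$.

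Let $e\in\{e_a,e_b\}$ be the direction leading from $M_k$ to $M_{k+1}$. Take a cell $p$
of $M_k$ that lies in both facets, in directions $e$ and $e_c$. Then $p+e$ lies in the
facet of $M_{k+1}$ in direction $e_c$. So $p+e_c\in C_k$ and $p+e+e_c\in C_{k+1}$. These
two cells have type $c$ and differ by $e$, hence $C_k=C_{k+1}$.

If $M_k$ has type $a$ and lies in the hyperplane $p_a=\alpha$, then the projection of
$M_{k+1}$ on the axis $a$ contains $\alpha$. So $M_{k+2}$ lies in a hyperplane
$p_a=\alpha'$ with $\alpha'>\alpha$. The reachable wall $C_0$ is thus infinite in
direction $a$, a contradiction.
\end{proof}

\subsection{Boards}
We now work in $\ZZ^3$, with coordinates $(x,y,z)$. A \emph{grid} on a box is a pattern
that obeys the following conditions wherever the cells involved lie in the box.
\begin{itemize}
\item Each cell carries a tile from theorem~\ref{thm:rob}. The tile does not depend on
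$y$, and tiles match in the planes of constant $y$. Cells with a cross are \emph{posts}.
\item Each other cell carries one of $\mathsf L,\mathsf D,\mathsf R$. In the direction of
increasing $x$, a post is followed by a post, $\mathsf L$ or $\mathsf D$; an $\mathsf L$ is
followed by $\mathsf L$ or $\mathsf D$; a $\mathsf D$ or an $\mathsf R$ is followed by
$\mathsf R$ or a post.
\item If neither $(x,y,z)$ nor $(x+1,y+1,z)$ is a post, then both or neither carry
$\mathsf D$.
\end{itemize}
In a plane of constant $z$, the posts form lines parallel to the $y$ axis. In a strip of
width $w\geq1$ between two consecutive such lines, each row contains exactly one
$\mathsf D$. When $y$ increases, its position increases by one modulo $w$.

A \emph{board} of side $w$ is a $w\times w$ square in such a strip, with $\mathsf D$ all
along its main diagonal. The whole square and the two bordering lines of posts must be
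present in the box. Distinct boards are disjoint.

Grids on $\ZZ^3$ exist. Start from a Robinson tiling, fill the finite strips as above, and
fill each infinite strip entirely with $\mathsf L$ or entirely with $\mathsf R$. By
theorem~\ref{thm:rob}, every grid on $\ZZ^3$ has arbitrarily large boards.

The next lemma places a computation on every board. It is essential that it imposes
nothing on squares that are cut by the boundary of the box.

\begin{lemma}\label{lem:check}
Let $\mathcal M$ be a deterministic one-tape Turing machine with input alphabet $E$, whose
head starts on the first input letter and never moves to the left of it. There is a finite
set of forbidden patterns on $\ZZ^3$, over symbols that include a grid symbol and an input
letter in $E$, with the following property. A grid and a map $u:Q\to E$ on a box $Q$ extend
to an admissible pattern if and only if, for every board of the grid, $\mathcal M$ does not
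reject within $w-1$ steps the word written by $u$ on its bottom row, $w$ being the side of
the board.
\end{lemma}

\begin{proof}
We add the following layers in each plane of constant $z$.

First, a $\mathsf D$ may be \emph{marked}. It must be marked if there is a post immediately
to its left, or if the previous cell on its diagonal is a marked $\mathsf D$.

Second, a cell that is not a post may be \emph{active}. A marked $\mathsf D$ with a post
immediately to its right must be active. A $\mathsf D$ must be active if the next cell on its
diagonal is an active $\mathsf D$. Two horizontally adjacent cells that are not posts are both
active or both inactive. These rules force all cells of all boards to be active. They also
have a solution in which no other cell is active: mark only the cells whose diagonal leads
back, inside $Q$, to a $\mathsf D$ with a post immediately to its left.

Third, active cells carry a \emph{start} bit, equal on horizontally adjacent active cells.
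An active cell with a post immediately to its left has start bit $1$ if and only if it
carries $\mathsf D$. On a board, the start cells are exactly those of the bottom row.

Finally, active cells carry the space-time diagram of $\mathcal M$. A start cell holds its
input letter, together with the initial state if there is a post immediately to its left.
Any other active cell holds the symbol computed from the three cells below it, posts being
treated as blanks. The rejecting state is forbidden.

A board of side $w$ then displays times $0,\dots,w-1$ of the run on its bottom row, during
which the head stays in the board. This gives one implication. For the other, use the
solution in which only the boards are active.
\end{proof}

We apply the lemma with $E=A\times A$ and the following machine, which runs through stages
$n=1,2,\dots$. At stage $n$ it reads the input at positions $m_n,\dots,m_n+r_n$, numbered from
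$0$. This gives a pair of words $(u,u')$. At the last step of the stage it rejects, unless
both words are $n$-good and $D_n(u)\subseteq D_n(u')$.

We arrange that the duration of each stage does not depend on the input. For instance, the
machine can first compute a Boolean circuit for the test, and then evaluate it along a fixed
trajectory of the head. Let stage $n$ end at step $t_n-1$. The sequence $t_n$ is recursive and
increasing, and $t_n>m_n+r_n$. A board of side $w$ performs exactly the tests $n$ with
$t_n\leq w$. We call the resulting system the \emph{checker}.

We measure the size of a box by what the checker is unable to avoid on it. A box of $\ZZ^3$ is
\emph{$n$-large} if \emph{every} grid on it has a board of side at least $t_n$. A box of $\ZZ^d$
is $n$-large if one of its three-dimensional coordinate slices is $n$-large, for some ordering
of the three axes.

\begin{lemma}\label{lem:large}
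Being $n$-large is invariant under translation and passes to larger boxes. An $n$-large box is
$n$-wide, and is $k$-large for $1\leq k\leq n$. It contains a finite $n$-large box, and it is
decidable whether a finite box is $n$-large. For every $n$, all sufficiently large cubes of
$\ZZ^3$ are $n$-large.
\end{lemma}

\begin{proof}
The restriction of a grid is a grid, and its boards are boards of the original grid. Every box
carries a grid, so an $n$-large box contains a square of side at least $t_n>m_n$. Suppose that
all finite sub-boxes of a box of $\ZZ^3$ have grids with no board of side at least $t_n$. By
compactness, so does the box itself. This gives the finite sub-box, and the last assertion
follows because $\ZZ^3$ is $n$-large. The rest is immediate from the definition.
\end{proof}

\subsection{The rules}
The SFT $X$ is defined by rule~1 and three further rules.

\medskip\noindent\textbf{Rule 2.}
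Every wall is a coded box. Each of its cells also carries a \emph{free bit}, on which there is no
constraint.

\medskip\noindent\textbf{Rule 3.}
Each wall cell carries one checker symbol for each sign $\eps$ and each ordered triple $\kappa$ of
distinct directions. Let $\Phi$ be a facet in direction $\eps e_j$. Assign to each $p\in\Phi$ the
$(\eps,\kappa)$-symbol carried by the cell $p+\eps e_j$. The input letter of this symbol must be
the pair formed by the letters of $p$ and of $p+\eps e_j$. On each slice of $\Phi$ parallel to
$\kappa$, viewed as a box of $\ZZ^3$, these symbols must form an admissible pattern of the
checker.

\medskip\noindent\textbf{Rule 4.}
A cell of type $0$ carries a letter of the alphabet of $Y$ and nothing else. No forbidden pattern
of $Y$ appears on a box whose cells all have type $0$.
\medskip

These rules are local. A finite box lies in a wall if and only if its cells all have the same
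type $i\geq1$ and its side in direction $i$ is $1$. It lies in a facet in direction $\eps e_j$ if
and only if, in addition, $j\neq i$ and all cells of its translate by $\eps e_j$ have type $j$.

The configurations of $X$ with no wall form a copy of $Y$, which we identify with $Y$. The checker
symbols of a facet are stored in the wall that is leaned on, and different facets use different
symbols. Symbols that serve no facet are unconstrained.

\begin{lemma}\label{lem:facet}
Assume rules~1 and~2, and let $M$ lean on $M'$ through $\Phi$. The checker symbols of $\Phi$ can be
chosen to satisfy rule~3 if and only if
\[
D_n(M)\subseteq D_n(M')\qquad\text{for every $n$ such that $\Phi$ is $n$-large.}
\]
\end{lemma}

\begin{proof}
Consider a board of side $w\geq t_n$ in a slice of $\Phi$. It is a square in $M$, and its translate
is a square in $M'$, so both walls are $n$-wide. Let $s_0$ be the value of $\sigma$ at its lower left
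corner. The first word read by test $n$ is $F_M[s,s+r_n]$ with $s=s_0+m_n$. Since $w>m_n$, we have
$[s-m_n,s+m_n]\subseteq\sigma(M)$. The same holds for the second word in $M'$. By
lemma~\ref{lem:code}, test $n$ succeeds if and only if $D_n(M)\subseteq D_n(M')$, wherever the board
is placed.

If rule~3 holds and $\Phi$ is $n$-large, such a board exists, and the inclusion follows from
lemma~\ref{lem:check}.

Conversely, assume the inclusions, and treat each triple $\kappa$ and each slice separately. If the
slice is $n$-large for all $n$, choose any grid on it. Otherwise let $n$ be least such that it is not
$n$-large, and choose a grid with no board of side $t_n$ or more. In both cases the boards perform
only tests $k$ for which $\Phi$ is $k$-large. These succeed, and lemma~\ref{lem:check} applies.
\end{proof}

The same threshold appears in both directions of this equivalence. A set of prefixes therefore
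crosses any number of facets with no loss of precision, and a new facet never asks for more than the
old ones have guaranteed. The next lemma makes the first point precise.

\begin{lemma}\label{lem:inherit}
Let $x\in X\setminus Y$. Then $x$ has a $1$-large wall. For every $n$-large wall $M$ of $x$, there is
an $(n+1)$-large wall $M^*$ of $x$ with $D_n(M)\subseteq D_n(M^*)$. Consequently
$D_n(M)\subseteq P|n$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem:large} there are distinct directions $i_1,i_2,i_3$ and integers $a_1,a_2,a_3$ such
that the box of $\ZZ^3$ with sides $(a_1,a_2,a_3)$ is $n$-large, and $M$ has side at least $a_k$ in
direction $i_k$. Choose $L\geq\max_k a_k$ such that the cube of side $L$ is $(n+1)$-large.

Apply lemma~\ref{lem:grow} with $K=\{i_1,i_2,i_3\}$. By lemma~\ref{lem:box}, every facet crossed by the
resulting $K$-path has side at least $a_k$ in direction $i_k$, and so is $n$-large. By
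lemma~\ref{lem:facet}, the sets $D_n$ can only grow along the path. Its last wall has side at least $L$
in some direction $h\notin K$.

Replace $M$ by this wall, $i_1$ by $h$, and $a_1$ by $L$. The box with sides $(L,a_2,a_3)$ is still
$n$-large, so the argument can be repeated to replace $(i_2,a_2)$ and then $(i_3,a_3)$. We end at a wall
$M^*$ with three sides at least $L$ and with $D_n(M)\subseteq D_n(M^*)$.

The same three paths, started from any wall with $a_1=a_2=a_3=1$ and with no claim about inclusions,
lead to a $1$-large wall.

Finally, by lemma~\ref{lem:code}, every word of $D_n(M)$ has an extension in $D_{n+1}(M^*)$. Iterating
extends it to an infinite path of $T$.
\end{proof}

\section{\pizu sets and block gluing tilings}\label{S:main}

\begin{theorem}\label{thm:main}
Let $d\geq6$, let $Y$ be an SFT on $\ZZ^d$, possibly empty, and let $P$ be a nonempty \pizu set. There
is an SFT $X\supseteq Y$ on $\ZZ^d$ such that:
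\begin{enumerate}
\item $X$ is block gluing with gap $1$. More strongly, for all $x,y\in X$, every direction $j$ and every
$h\in\ZZ$, some point of $X$ agrees with $x$ on $\{p_j<h\}$ and with $y$ on $\{p_j>h\}$;
\item $X\setminus Y$ is Medvedev equivalent to $P$;
\item $\Sp(X\setminus Y)=\Sp(P)^\uparrow$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the SFT $X$ of section~\ref{S:tileset}.

\smallskip\noindent\emph{Gluing.}
Two boxes at distance at least $2$ lie on opposite sides of a coordinate hyperplane, so it suffices to
prove the stronger statement. Copy $x$ and $y$ on the two half-spaces. Give type $j$ to all cells of
$H=\{p_j=h\}$, and code $H$ with the letters $F^P(\sigma(p))$.

Rule~1 holds, because a cell of type $j$ is allowed next to any cell in direction $\pm e_j$. The walls
of the new configuration are $H$ and the nonempty intersections of old walls with their half-space. So
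rules~2 and~4 hold. The wall $H$ has no facet. A facet that does not lean on $H$ lies, together with its
checker symbols, in one half-space. It is part of an old facet, so rule~3 holds on it.

It remains to choose the checker symbols stored in $H$. Let a wall $N$ lean on $H$ through $\Phi$, and let
$M$ be the wall of $x$ or $y$ that contains $N$. If $\Phi$ is $n$-large, then so are $N$ and $M$. By
lemmas~\ref{lem:code} and~\ref{lem:inherit},
\[
D_n(N)=D_n(M)\subseteq P|n=D_n(H).
\]
Lemma~\ref{lem:facet} provides the symbols for $\Phi$. Doing this for every such facet gives a point of
$X$.

\smallskip\noindent\emph{From $X\setminus Y$ to $P$.}
Given $x\in X\setminus Y$, let $s_0$ be the empty word. Once $s_n$ is defined, search for a finite
$(n+1)$-large box $Q$, contained in a wall of $x$, such that $D_{n+1}(Q)$ contains an extension of $s_n$.
Let $s_{n+1}$ be the first extension found. The conditions on $Q$ are decidable from $x$.

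The search for $s_1$ ends because $x$ has a $1$-large wall. For $n\geq1$, the word $s_n$ belongs to $D_n(M)$
for an $n$-large wall $M$. The wall $M^*$ of lemma~\ref{lem:inherit} then contains a suitable $Q$, by
lemmas~\ref{lem:code} and~\ref{lem:large}. So every search ends. All the $s_n$ lie in $T$, and their limit
is a member of $P$ computed uniformly from $x$.

\smallskip\noindent\emph{From $P$ to $X\setminus Y$.}
Let $\xi\in P$. Start with the origin, of type $1$, and enlarge the current box by one layer of cells on
each of its $2d$ faces in turn, forever. A layer added in direction $\pm e_j$ receives type $j$.

Consider a layer of type $j$, and a cell just outside it in direction $\eps e_l$ with $l\neq j$. This cell
belongs to the next layer added in direction $\eps e_l$, so it has type $l$. Thus rule~1 holds, and the walls
are exactly the layers and the origin. They are all finite.

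Give each cell $p$ the letter $F^{\{\xi\}}(\sigma(p))$. Every wall can be coded with these letters, and every
$n$-wide wall $M$ then has $D_n(M)=\{\xi\}|n$. By lemma~\ref{lem:facet}, every facet has valid checker symbols.
Since walls and facets are finite, the coding symbols and the checker symbols can be found by exhaustive
search. Give a default value to all unused symbols and free bits. The result is a point of $X\setminus Y$
computed uniformly from $\xi$. This proves (2).

\smallskip\noindent\emph{Turing degrees.}
By (2), $\Sp(X\setminus Y)\subseteq\Sp(P)^\uparrow$. Conversely, let a sequence $\zeta$ compute some
$\xi\in P$. Take the point just built from $\xi$, and write $\zeta$ in the free bits along a half-axis. The
resulting point is Turing equivalent to $\zeta$.
\end{proof}

\begin{corollary}\label{cor:medvedev}
For $d\geq6$, the Medvedev degrees of the nonempty block gluing SFTs on $\ZZ^d$ are exactly those of the
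nonempty \pizu sets. In particular, there is a nonempty block gluing SFT on $\ZZ^d$ with no recursive point.
\end{corollary}

\begin{proof}
Every SFT is a \pizu set. For the converse, apply theorem~\ref{thm:main} with $Y$ empty. For the last
statement, take for $P$ the completions of Peano arithmetic.
\end{proof}

Such an SFT has an undecidable language and no point with finite orbit, since either a decidable language or
a finite orbit would give a recursive point.

We turn to sets of Turing degrees. Block gluing imposes one constraint on them, in every dimension.

\begin{lemma}\label{lem:PA}
If a block gluing SFT $X$ has more than one point, then $\PA\subseteq\Sp(X)$.
\end{lemma}

\begin{proof}
Let $g$ be the gap, and let $a_0\neq a_1$ be two letters that occur in $X$. Put
$Q_k=[-k(g+1),k(g+1)]^d$ and $q_k=(k+1)(g+1)e_1$. The cell $q_k$ lies in $Q_{k+1}$, at distance $g+1$ from
$Q_k$.

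Consider the families $(\rho_s)$, indexed by binary words $s$, with the following properties. Each $\rho_s$ is
the restriction to $Q_{|s|}$ of a point of $X$. For $i\in\{0,1\}$, the pattern $\rho_{si}$ extends $\rho_s$ and
has the letter $a_i$ at $q_{|s|}$. Block gluing shows that such a family exists. Up to a recursive coding,
these families form a \pizu set.

A sequence $\zeta$ of PA degree computes one of these families. It therefore computes the union $x\in X$ of the
patterns $\rho_s$ over the prefixes $s$ of $\zeta$. Reading $x$ at the cells $q_k$ gives $\zeta$ back.
\end{proof}

From dimension $6$ on, there is no other constraint.

\begin{theorem}\label{thm:spectra}
Let $d\geq6$. A set of Turing degrees is equal to $\Sp(X)$ for some block gluing SFT $X$ on $\ZZ^d$ with more
than one point if and only if it is equal to $\Sp(Y)\cup\PA$ for some SFT $Y$ on $\ZZ^d$.
\end{theorem}

\begin{proof}
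Given $X$, take $Y=X$ and use lemma~\ref{lem:PA}. Given $Y$, apply theorem~\ref{thm:main} with $P$ the set of
completions of Peano arithmetic. Then $\Sp(X)=\Sp(Y)\cup\Sp(X\setminus Y)=\Sp(Y)\cup\PA$.
\end{proof}

\begin{corollary}
Let $d\geq6$, and let $S$ be a \pizu set with a recursive point, for instance a nonempty countable one. There is
a block gluing SFT $X$ on $\ZZ^d$ with $\Sp(X)=\Sp(S)\cup\PA$.
\end{corollary}

\begin{proof}
By Jeandel/Vanier \cite{JV11}, some planar SFT has the same Turing degrees as $S$. Extend its configurations to
be constant in the other $d-2$ directions, and apply theorem~\ref{thm:spectra}.
\end{proof}

Corollary~\ref{cor:medvedev} is false for $d=2$ by \cite{BPS}. By \cite{HM}, it is false in every dimension if
boxes are replaced by arbitrary shapes in the definition of gluing. Our proof uses three dimensions for the
checker and three more for lemma~\ref{lem:grow}. We do not know whether the corollary holds for $d=3$, $4$ or $5$.

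\end{document}
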